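\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\R}{{\cal R}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\Str}{{\rm Str}_V}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Casimir Invariants and the $u$-operator from\\[4pt]
Bimodules over Quasi-Hopf (Super)algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{center}{\bf Abstract}\end{center}

We give a short proof of the theorem of Gould, Zhang and Isaac that the Casimir invariants of a quasi-Hopf (super)algebra are central and, like the $u$-operator, are unchanged by twisting. The properties of $u$ that the theorem requires are obtained by substitution in a single identity. The proof does not use the hexagon axioms or the uniqueness of the antipode, and it does not assume that the antipode is bijective.

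\vskip 3cm
\noindent{\bf Mathematics Subject Classifications (2020):} 16T05, 17B37, 81R50
\end{titlepage}

\section{Introduction}

Gould, Zhang and Isaac \cite{GZI} constructed two kinds of central elements in a quasi-Hopf (super)algebra $A$ \cite{Dri,ZG}. The elements $C_1,C_2$ come from invariants of the adjoint and anti-adjoint actions. The elements $C,\bar C$ come from supertraces, weighted in the quasi-triangular case by the $u$-operator of Altschuler and Coste \cite{AC}. Their main result (theorems 3, 4 and 5 of \cite{GZI}) is that twisting changes neither these elements nor $u$. They conclude that a quantum (super)group and its elliptic twists share their Casimir invariants.

The heaviest part of their proof concerns $u$: one must show that it is invertible, implements the square of the antipode $S$, and is unchanged by twisting. This is done in components in \cite{GZI}; for the non-graded case see also \cite{AC,BPV}. The simplest earlier treatments known to us are the non-graded ones of Gould and Lekatsas \cite{GL} and Sommerh\"auser \cite{Som}. They assume $S$ bijective, form the co-opposite quasi-Hopf algebra, identify it with a twist by the R-matrix using the quasi-Yang-Baxter equation, and apply Drinfeld's uniqueness theorem for antipodes. Further calculations match the resulting element with $u$ and, in \cite{GL}, give twisting invariance. That $S$ is automatically bijective is a separate theorem, due to Radford \cite{Rad} for Hopf algebras and to Bulacu and Nauwelaerts \cite{BN} for quasi-Hopf algebras.

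In this paper we show that none of these steps is needed. The construction of $C_1$ and $C_2$ works in any bimodule. In the bimodule $A$ with right action through $S^2$ it produces an element $w$ obeying one identity, (\ref{key}), in which the co-associator does not occur. Substitutions in this identity show that $S$ is bijective, that $w=S(u)$, that $u$ is invertible and implements $S^2$, and that $u$ is unchanged by twisting. Of the R-matrix we use only that it is invertible and intertwines the co-product with its opposite.

We prove all three theorems, together with the constructions on which they rest, from the axioms. The cancellation rule of lemma \ref{absorb} is a common form of lemmas 2 and 10(i),(ii) of \cite{GZI}. Applied before tensors are expanded, it removes the long sign calculations. Sections 5 and 6 follow the idea of \cite{GZI}, shortened by writing the supertraces as matrix elements between the two canonical elements.

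\section{Quasi-Hopf (Super)algebras and Bimodules}

We use the conventions of \cite{GZI}. Algebras and modules are unital and ${\bf Z}_2$-graded over a field $K$, structure maps are even, and $[a]$ is the parity of $a$. Thus
$$(a\ot b)(a'\ot b')=(-1)^{[b][a']}aa'\ot bb',\qquad S(ab)=(-1)^{[a][b]}S(b)S(a)$$
for an anti-homomorphism $S$, and $(a\ot b)^T=(-1)^{[a][b]}b\ot a$ is an involutive algebra automorphism of $A\ot A$.

Let $A$ be an algebra with homomorphisms $\D:A\to A\ot A$, $\ep:A\to K$ and an anti-homomorphism $S:A\to A$. We write $\D_i,\ep_i$ for $\D,\ep$ applied to the $i$th tensor factor. Every $A$-bimodule $M$, and in particular $A$, carries a left and a right action of $A\ot A$:
$$(a\ot b)\la x=(-1)^{[b][x]}axS(b),\qquad x\ra(a\ot b)=(-1)^{[a][x]}S(a)xb.$$
Along $\D$ these give the adjoint and anti-adjoint actions. An {\em invariant} $c\in M$ and a {\em pseudo-invariant} $d\in M$ are even elements with
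$$\D(a)\la c=\ep(a)c,\qquad d\ra\D(a)=\ep(a)d,\qquad\forall a\in A.$$
We call $z\in M$ {\em central} if $az=za$ for all $a\in A$. For even central $z$, clearly
\begin{equation}\label{pull}
\eta\la(xz)=(\eta\la x)z,\qquad (xz)\ra\eta=(x\ra\eta)z,\qquad\forall x\in A,\ \eta\in A\ot A.
\end{equation}

\begin{Definition}
$A$ is a quasi-Hopf (super)algebra if it is equipped with a pseudo-invariant $\al\in A$, an invariant $\be\in A$ and an even element $\Phi=\sum X\ot Y\ot Z$ with inverse $\sum\bar X\ot\bar Y\ot\bar Z$, such that $\ep_1\D=\ep_2\D={\rm id}$, $\ep_2\Phi=1$ and
\begin{gather}
\Phi^{-1}\cdot\D_1\D(a)=\D_2\D(a)\cdot\Phi^{-1},\qquad\forall a\in A,\label{coass}\\
\D_1\Phi\cdot\D_3\Phi=(\Phi\ot1)\cdot\D_2\Phi\cdot(1\ot\Phi),\label{pent}\\
\langle\be,\al\rangle=1=\{\al,\be\},\label{norm}
\end{gather}
where
$$\langle c,d\rangle=\sum\bar XcS(\bar Y)d\bar Z,\qquad \{d,c\}=\sum S(X)dYcS(Z).$$
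\end{Definition}
Both brackets make sense when one of $c,d$ lies in a bimodule and the other in $A$. Applying $\ep$ to the first two, or the last two, factors of (\ref{pent}) shows that the invertible elements $\ep_1\Phi$ and $\ep_3\Phi$ are idempotent. Hence $\ep_i\Phi=1$ for all $i$.

A {\em quasi-triangular} $A$ has an even invertible element $\R\in A\ot A$ with
\begin{equation}\label{R}
\R\D(a)=\D(a)^T\R,\qquad\forall a\in A,
\end{equation}
subject also to two hexagon axioms, which we shall not use.

A {\em twistor} is an even invertible $F\in A\ot A$ with $\ep_1F=\ep_2F=1$. The twisted structure has the same $\ep$ and $S$, and
\begin{gather}
\D_F(a)=F\D(a)F^{-1},\quad \al_F=\al\ra F^{-1},\quad \be_F=F\la\be,\quad \R_F=F^T\R F^{-1},\notag\\
\Phi_F=(F\ot1)\cdot\D_1F\cdot\Phi\cdot\D_2F^{-1}\cdot(1\ot F^{-1}).\label{PhiF}
\end{gather}
It again satisfies the axioms \cite{Dri,ZG}. The only part of this fact that enters our proofs is checked in (\ref{normF}) below.

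Call an even linear map $\kappa$ on $A\ot A$ {\em left absorbing} if $\kappa(\D(a)\eta)=\ep(a)\kappa(\eta)$ for all $a,\eta$, and {\em right absorbing} if $\kappa(\eta\D(a))=\ep(a)\kappa(\eta)$ for all $a,\eta$. Since $\ra$ and $\la$ are actions, $x\ot y\mapsto S(x)dy$ is left absorbing for a pseudo-invariant $d$, and $x\ot y\mapsto xcS(y)$ is right absorbing for an invariant $c$. Write $\kappa_i$ for $\kappa$ applied to the factors $i,i+1$.

\begin{Lemma}\label{absorb}
Let $G\in A^{\ot n}$ and $\Theta\in A^{\ot(n+1)}$. If $\kappa$ is left absorbing, then $\kappa_i(\D_iG\cdot\Theta)$ depends on $G$ only through $\ep_iG$. If $\kappa$ is right absorbing, the same holds for $\kappa_i(\Theta\cdot\D_iG)$. In these positions one may therefore

(i) delete a factor $\D_i\Phi$ or $\D_iF^{\pm1}$;

(ii) replace $\D_1\D(a)$ by $1\ot1\ot a$, and $\D_2\D(a)$ by $a\ot1\ot1$.
\end{Lemma}
\begin{pf}
If $\ep_iG=0$, then $G$ is a sum of homogeneous pure tensors whose $i$th factor $g$ has $\ep(g)=0$. Every resulting term contains some $\kappa(\D(g)\eta)$, respectively $\kappa(\eta\D(g))$, and so vanishes, whatever its sign. For (i) compare $G=\Phi$ or $F^{\pm1}$ with $1$. For (ii) compare $G=\D(a)$ with $1\ot a$ or $a\ot1$.
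\end{pf}

\section{Central Elements from Bimodule Invariants}

For $M=A$ the next result is propositions 1 and 2 of \cite{GZI}, and for $M={\rm Hom}_K(V,W)$ it gives their proposition 3. It is closely related to Drinfeld's canonical bijection of $A\ot A$ \cite{Dri}, discussed in section 3 of \cite{Sch}.

\begin{Proposition}\label{bimod}
Let $M$ be an $A$-bimodule.

(i) Every invariant $c\in M$ equals $\be z$ for a unique even central $z\in M$, namely $z=\langle c,\al\rangle=\{\al,c\}$.

(ii) Every pseudo-invariant $d\in M$ equals $\al z$ for a unique even central $z\in M$, namely $z=\langle\be,d\rangle=\{d,\be\}$.
\end{Proposition}
\begin{pf}
Put $d=\al$ in case (i) and $c=\be$ in case (ii). Apply the map $a_1\ot a_2\ot a_3\mapsto a_1cS(a_2)da_3$ to (\ref{coass}). It is right absorbing in the factors $1,2$ and left absorbing in the factors $2,3$. So lemma \ref{absorb}(ii) gives $\langle c,d\rangle a=a\langle c,d\rangle$, and $z=\langle c,d\rangle$ is central.

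In case (i) apply $a_1\ot a_2\ot a_3\ot a_4\mapsto a_1cS(a_2)\al a_3\be S(a_4)$ to (\ref{pent}) in the form
$$(\Phi^{-1}\ot1)\cdot\D_1\Phi\cdot\D_3\Phi=\D_2\Phi\cdot(1\ot\Phi).$$
Lemma \ref{absorb}(i) deletes all three factors $\D_i\Phi$, leaving $z\be=c\{\al,\be\}=c$. In case (ii) apply $a_1\ot a_2\ot a_3\ot a_4\mapsto S(a_1)\al a_2\be S(a_3)da_4$ to
$$\D_1\Phi\cdot\D_3\Phi\cdot(1\ot\Phi^{-1})=(\Phi\ot1)\cdot\D_2\Phi.$$
The same deletions leave $\al z=\{\al,\be\}d=d$.

Finally, any even central $z$ with $c=\be z$, respectively $d=\al z$, can be pulled out of both brackets. By (\ref{norm}) both brackets then equal $z$.
\end{pf}

\begin{Corollary}\label{C12}
For an invariant $c_1\in A$ and a pseudo-invariant $c_2\in A$, the elements $C_1=\{\al,c_1\}$ and $C_2=\{c_2,\be\}$ are central, and $c_1=\be C_1$, $c_2=\al C_2$.
\end{Corollary}

For the rest of this section let $\R=\sum e_i\ot e^i$ be an even element satisfying (\ref{R}), with inverse $\sum\bar e_i\ot\bar e^i$. A second choice of bimodule gives the key identity.

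\begin{Lemma}\label{w}
There is an even $w\in A$ such that $aw=wS^2(a)$ for all $a\in A$, and
\begin{equation}\label{key}
(\al\ra\eta)\,w=S\bigl(\al\ra(\R\eta)^T\bigr),\qquad\forall\eta\in A\ot A.
\end{equation}
\end{Lemma}
\begin{pf}
Let $M$ be $A$ with the bimodule structure $a\cdot x\cdot b=axS^2(b)$, and write $\ra'$ for its right action of $A\ot A$. For even $y\in A$,
$$S(y)\ra'(a\ot b)=S(a)S(y)S^2(b)=S\bigl(y\ra(a\ot b)^T\bigr).$$
So $d=S(\al\ra\R^T)$ satisfies $d\ra'\eta=S(\al\ra(\R\eta)^T)$. Since $(\R\D(a))^T=\D(a)\R^T$ by (\ref{R}), $d$ is a pseudo-invariant of $M$. Proposition \ref{bimod} gives $d=\al w$ with $w$ even and central in $M$, that is, $aw=wS^2(a)$. By (\ref{pull}), $d\ra'\eta=(\al\ra\eta)w$.
\end{pf}

Put $p=\sum X\ot Y\be S(Z)$, so that $\al\ra p=\{\al,\be\}=1$. The $u$-operator of \cite{AC,GZI} is
\begin{equation}\label{u}
u=\al\ra(\R p)^T=\sum S\bigl(Y\be S(Z)\bigr)S(e^i)\al e_iX\,(-1)^{[e_i]+[X]}.
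\end{equation}

\begin{Proposition}\label{uprop}
The antipode is bijective, $S(u)=w$, the element $u$ is invertible, and
\begin{equation}\label{S2}
S^2(a)=uau^{-1},\qquad\forall a\in A.
\end{equation}
\end{Proposition}
\begin{pf}
Taking $\eta=\R^{-1}p^T$ in (\ref{key}) gives $xw=1$, where $x=\al\ra\eta$. Then also $wS^2(x)=xw=1$. So $w$ is invertible and $S^2(a)=w^{-1}aw$, whence $S$ is bijective. Taking $\eta=p$ gives $w=S(u)$, so $u$ is invertible. Applying $S^{-1}$ to $S(a)w=wS^3(a)$ gives $ua=S^2(a)u$.
\end{pf}

\noindent{\bf Remark:} The accompanying formulas of \cite{GZI} are not needed below, but follow at once. By (\ref{S2}), $S^2(u)=u$. Hence $uw=wu$, and this element $uS(u)=S(u)u$ is central because $wua=wS^2(a)u=awu$. Taking $\eta=1$ and $\eta=\R^{-1}$ in (\ref{key}) and applying $S^{-1}$ gives
$$S(\al)u=uS^{-1}(\al)=\al\ra\R^T,\qquad uS^{-1}(\al\ra\R^{-1})=\al.$$
Inserting the last expression for $\al$ in $\{\al,\be\}=1$ and moving $u$ to the left gives
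$$u^{-1}=\sum S^{-1}(X)S^{-1}(\al\bar e^i)\bar e_iY\be S(Z)\,(-1)^{[\bar e_i]}.$$

\section{Twisting Invariance of $C_1$, $C_2$ and $u$}

Let $F$ be a twistor, and let $\{\,,\}_F$, $p_F$ and $u_F$ be formed from the twisted structure. Then
\begin{equation}\label{normF}
\al_F\ra p_F=\{\al_F,\be_F\}_F=1.
\end{equation}
Indeed, in this bracket the two outer factors of (\ref{PhiF}) turn $\al_F$ and $\be_F$ into $\al_F\ra F=\al$ and $F^{-1}\la\be_F=\be$. Lemma \ref{absorb}(i) then deletes $\D_1F$ and $\D_2F^{-1}$, leaving $\{\al,\be\}$.

For $c_1,c_2$ as in corollary \ref{C12}, put $c_1^F=F\la c_1$ and $c_2^F=c_2\ra F^{-1}$. Since $\la$ and $\ra$ are actions, these are an invariant and a pseudo-invariant for $\D_F$. The corresponding Casimir invariants are $C_1^F=\{\al_F,c_1^F\}_F$ and $C_2^F=\{c_2^F,\be_F\}_F$.

\begin{Theorem}\label{T1}
$C_1^F=C_1$ and $C_2^F=C_2$.
\end{Theorem}
\begin{pf}
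By corollary \ref{C12} and (\ref{pull}), $c_1^F=\be_FC_1$ and $c_2^F=\al_FC_2$. Pull the central factors out of the brackets and use (\ref{normF}).
\end{pf}

\begin{Theorem}\label{T2}
For every even invertible $\R$ satisfying (\ref{R}), and so for every quasi-triangular $A$, we have $u_F=u$.
\end{Theorem}
\begin{pf}
Take $\eta=F^{-1}p_F$. Then $\al\ra\eta=1$ by (\ref{normF}), while
$$u_F=(\al\ra F^{-1})\ra(F^T\R F^{-1}p_F)^T=\al\ra(\R\eta)^T.$$
So (\ref{key}) reads $w=S(u_F)$. By proposition \ref{uprop}, $u_F=S^{-1}(w)=u$.
\end{pf}

\section{Casimir Invariants from Supertraces}

Even linear forms $\xi$ and $\bar\xi$ on $A$ are called invariant and pseudo-invariant, respectively, if
$$\xi(\D(a)\la x)=\ep(a)\xi(x),\qquad\bar\xi(x\ra\D(a))=\ep(a)\bar\xi(x),\qquad\forall a,x\in A.$$
Given such forms, define $\tau(\eta)=\xi(\eta\la\be)$ and $\bar\tau(\eta)=\bar\xi(\al\ra\eta)$ on $A\ot A$. Each of $\tau,\bar\tau$ is both left and right absorbing: on one side by the property of the form, on the other by that of $\be$ or $\al$.

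\begin{Proposition}\label{CC}
Suppose $\theta,\bar\theta\in A^{\ot3}$ commute with $\D_2\D(A)$ and $\D_1\D(A)$, respectively. Then
\begin{equation}\label{C}
C=(1\ot\tau)\theta,\qquad\bar C=(\bar\tau\ot1)\bar\theta
\end{equation}
are central.
\end{Proposition}
\begin{pf}
Apply $1\ot\tau$ to $\D_2\D(a)\cdot\theta=\theta\cdot\D_2\D(a)$. By lemma \ref{absorb}(ii) we may replace $\D_2\D(a)$ by $a\ot1\ot1$ on both sides. This gives $aC=Ca$, with no sign because $\tau$ vanishes on odd elements. For $\bar C$ apply $\bar\tau\ot1$ and replace $\D_1\D(a)$ by $1\ot1\ot a$.
\end{pf}

From now on $A$ is of {\em trace type}: we are given an even invertible $u$ satisfying (\ref{S2}), so that $S$ is bijective. By proposition \ref{uprop} this includes every quasi-triangular $A$. For a finite-dimensional $A$-module $V$, define
$$B(y,x)=\Str\bigl(uS^{-1}(y)x\bigr),\qquad\bar B(y,x)=\Str\bigl(yu^{-1}S(x)\bigr),\qquad x,y\in A.$$

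\begin{Lemma}\label{bal}
$B(y\ra\eta,x)=B(y,\eta\la x)$ for all $\eta\in A\ot A$, and likewise for $\bar B$.
\end{Lemma}
\begin{pf}
It suffices to treat the generators $\eta=a\ot1$ and $\eta=1\ot a$. By (\ref{S2}) and the graded cyclicity of the supertrace,
\begin{align*}
B(y\ra(a\ot1),x)&=\Str\bigl(uS^{-1}(y)ax\bigr)=B(y,ax),\\
B(ya,x)&=(-1)^{[a][y]}\Str\bigl(S(a)uS^{-1}(y)x\bigr)=B(y,(1\ot a)\la x),\\
\bar B(y\ra(a\ot1),x)&=(-1)^{[a][x]}\Str\bigl(yu^{-1}S(x)S(a)\bigr)=\bar B(y,ax),\\
\bar B(ya,x)&=\Str\bigl(yu^{-1}S^2(a)S(x)\bigr)=\bar B(y,(1\ot a)\la x),
\end{align*}
as required.
\end{pf}

Taking $\eta=\D(a)$ shows that
$$\xi(x)=\Str\bigl(uS^{-1}(\al)x\bigr)=B(\al,x),\qquad
\bar\xi(y)=\Str\bigl(u^{-1}S(\be)y\bigr)=\bar B(y,\be)$$
are an invariant and a pseudo-invariant form. The central elements (\ref{C}) built from them are the {\em trace type Casimir invariants}. For these,
\begin{equation}\label{tau}
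\tau(\eta)=B(\al,\eta\la\be),\qquad\bar\tau(\eta)=\bar B(\al,\eta\la\be).
\end{equation}

\noindent{\bf Remark:} As in proposition 7 of \cite{GZI}, one may take $\theta,\bar\theta\in A\ot{\rm End}V\ot A$, with $A$ acting on the middle factor through $V$. No antipode is ever applied to that factor, and lemma \ref{bal} holds as written with $x\in{\rm End}V$ for $B$ and $y\in{\rm End}V$ for $\bar B$. So the proofs of this section and the next are unchanged.

\section{Twisting Invariance of $C$ and $\bar C$}

Put $L=(F\ot1)\D_1F$ and $N=(1\ot F)\D_2F$. Twisting conjugates $\D_1\D(a)$ by $L$ and $\D_2\D(a)$ by $N$. Hence $\theta_F=N\theta N^{-1}$ and $\bar\theta_F=L\bar\theta L^{-1}$ satisfy the hypotheses of proposition \ref{CC} for the twisted structure.

That structure is of trace type with the same $u$, which in the quasi-triangular case is its own $u$-operator by theorem \ref{T2}. So $B$ and $\bar B$ are unchanged, and the twisted Casimir invariants are
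$$C_F=(1\ot\tau_F)\theta_F,\qquad\bar C_F=(\bar\tau_F\ot1)\bar\theta_F,$$
where $\tau_F,\bar\tau_F$ are given by (\ref{tau}) with $\al_F,\be_F$ in place of $\al,\be$.

\begin{Theorem}\label{T3}
$C_F=C$ and $\bar C_F=\bar C$.
\end{Theorem}
\begin{pf}
By lemma \ref{bal},
$$\tau_F(F\eta F^{-1})=B\bigl(\al\ra F^{-1},(F\eta)\la\be\bigr)=\tau(\eta),$$
and in the same way $\bar\tau_F(F\eta F^{-1})=\bar\tau(\eta)$. Therefore
$$C_F=(1\ot\tau)(\D_2F\cdot\theta\cdot\D_2F^{-1}),\qquad
\bar C_F=(\bar\tau\ot1)(\D_1F\cdot\bar\theta\cdot\D_1F^{-1}),$$
and lemma \ref{absorb}(i) deletes the factors $\D_iF^{\pm1}$.
\end{pf}

The explicit families of \cite{GZI} are special cases. Let $\omega\in A\ot A$ be even and commute with $\D(A)$, and put $\omega_F=F\omega F^{-1}$. Then
$$c_1=\omega\la\be,\quad c_2=\al\ra\omega,\quad
\theta=\Phi^{-1}(\omega\ot1)\Phi,\quad\bar\theta=\Phi(1\ot\omega)\Phi^{-1}$$
satisfy the hypotheses of corollary \ref{C12} and, by (\ref{coass}), of proposition \ref{CC}. The same expressions formed from $\omega_F$ and the twisted structure equal $c_1^F,c_2^F,\theta_F,\bar\theta_F$. This is immediate for the first two, and for the last two it follows from
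$$\Phi_F=L\Phi N^{-1},\qquad\omega_F\ot1=L(\omega\ot1)L^{-1},\qquad1\ot\omega_F=N(1\ot\omega)N^{-1}.$$
In the quasi-triangular case we may take $\omega=(\R^T\R)^m$, $m\in{\bf Z}$, for which $\omega_F=(\R_F^T\R_F)^m$. By theorems \ref{T1}--\ref{T3}, the four resulting families of Casimir invariants are the same for $A$ and for every twist of $A$. This is the statement applied in \cite{GZI} to the elliptic quantum (super)groups.

\end{document}
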